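\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}

\title{A short proof of the Aharonov-Bohm effect\\ by compactly supported wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eskin proved the magnetic Aharonov-Bohm effect (AB effect) by constructing a solution of the Schr\"odinger equation whose probability density near a point is $2\sin^2\frac{\alpha}{2}+O(\e)$, where $\alpha$ is the magnetic flux. We obtain this theorem from one explicit formula and Duhamel's principle. The wave equation, transport equations, stationary phase and scattering theory are not needed. The same idea applies in three dimensions and to the electric AB effect.
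\end{abstract}

\section{Introduction}

An electron moves in the exterior $X=\R^2\setminus\overline\Omega$ of a bounded domain $\Omega$, the obstacle. Its wave function satisfies
\begin{gather}
ih\frac{\partial u}{\partial t}=\frac1{2m}\Big(-ih\nabla-\frac ec A(x)\Big)^2u+eV(x)u
\quad\text{in } X\times(0,T),\label{1.1}\\
u|_{\partial\Omega\times(0,T)}=0,\qquad u(x,0)=u_0(x).\label{1.2}
\end{gather}
The potentials are real. We assume that $A$ is smooth with $\operatorname{curl}A=0$ in $X$, and that $V$ is bounded and compactly supported. The magnetic flux is
\begin{equation}\label{1.3}
\alpha=\frac{e}{hc}\int_\gamma A\cdot dx,
\end{equation}
where $\gamma$ goes once counterclockwise around $\Omega$. Aharonov and Bohm [AB] predicted that $\alpha$ can be observed, although the electron never meets a magnetic field.

The first proofs used scattering theory. Cross-sections were computed in [AB] and by Ruijsenaars [R]. Nicoleau [N] and Weder [W1] recovered the flux from the scattering operator. These results, and the approach through inverse boundary value problems, are surveyed in [E2].

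In a simply connected region without fields, [AB] proposed approximating the solution by a free wave times a gauge factor. Ballesteros and Weder [BW1], [BW2] justified this Ansatz for fast packets in three dimensions, using wave operators and high-velocity propagation estimates. Their error bounds are in $L^2$. Weder [W2] treated the electric effect in a similar way.

Eskin [E1, Theorem 1.1] gave a direct proof with a pointwise conclusion. He builds geometric optics solutions of the wave equation and transfers them to (\ref{1.1}) by Kannai's formula [K]. He then evaluates the resulting oscillatory integrals by stationary phase and estimates the remainder up to the boundary.

Our main purpose is a shorter proof of his theorem, in the following form.

\begin{theorem}\label{th1}
Let $T>0$ and let $\e>0$ be small. There are a point $x^{(0)}\in X$, a time $\tau\in(0,T)$, a radius $\e_0>0$ and highly oscillating data $u_0\in C_0^\infty(X)$ such that the solution of (\ref{1.1}), (\ref{1.2}) satisfies
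\begin{equation}\label{1.4}
|u(x,\tau)|^2=2\sin^2\frac\alpha2+O(\e)\qquad\text{for } |x-x^{(0)}|<\e_0 ,
\end{equation}
with a constant independent of $\e$. More precisely:
\begin{itemize}
\item[(a)] If $A=O(1/|x|)$, then $u_0$ is given by a formula that does not contain the potentials. Only its frequency has to be large enough in terms of $A$.
\item[(b)] If each derivative of $A$ is also $O(1/|x|)$, one can have in addition $\e_0=\e$.
\item[(c)] With no condition on $A$ at infinity, (\ref{1.4}) holds with $\e_0=\e$ for the data of (b) multiplied by $e^{i\psi}$. Here $\psi$ is a primitive of $\frac e{hc}A$ in a half-plane containing the support of the data.
\end{itemize}
Thus the probability density determines $\alpha$ modulo $2\pi$ up to a sign, and the AB effect holds.
\end{theorem}

Part (a) is what the argument of [E1] establishes: there too $A=O(1/|x|)$, the radius $\e_0$ is chosen after the frequency, and the factor in front of $\sin^2$ is a matter of normalization. Parts (b) and (c) add that the radius can be exactly $\e$.

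The idea is to replace the free propagator $e^{it\Delta}$ in the Ansatz of [AB] by its Taylor polynomial. This is a differential operator, so a compactly supported packet stays in a straight tube and never touches the obstacle. In the tube $A$ is a gradient, and the error in the equation is a single explicit term.

The ingredients are not new. The Taylor polynomial is the geometric optics series of the free equation in closed form, and geometric optics for the Schr\"odinger equation is a standard tool in inverse problems (see [E3], [BC]). The thin triangle formed by the two beams is taken from [E1]. Our contribution is the observation that, combined in this way, they give (\ref{1.4}) with no further machinery.

We fix the setting in \S2. Theorem \ref{th1} is proved in subsections 3.1 and 3.2, and subsection 3.3 treats three dimensions. We do not reprove the result of [E1] on broken rays among several obstacles. In \S4 we prove a version of the electric AB effect [E1, Theorem 1.2], with a wall that is inserted suddenly rather than gradually.

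\begin{theorem}\label{th2}
Let $0<t_1<t_2<T$, and let $V_\pm\in C_0^\infty((t_1,t_2))$ be real with $\frac eh\int(V_+-V_-)\,dt\notin2\pi\Z$. Cut a disk by a wall along a diameter during $t_1\le t\le t_2$. Let $V=V_\pm(t)$ in the two halves during that time and $V=0$ at other times, so that there is no electric field. Let $u$ and $v$ be the Dirichlet solutions with $A=0$, with electric potentials $V$ and $0$, and with the same initial data. For a suitable radius of the disk, $|u(\cdot,T)|^2\ne|v(\cdot,T)|^2$ for an open dense set of data in $L^2$.
\end{theorem}

\section{The magnetic AB effect}

Rescale the time and absorb the physical constants into $A$ and $V$. Then change the unit of length so that $\overline\Omega$ and $\operatorname{supp}V$ lie in the disk $|x|<1$. We may take the new unit longer than the old one, so it suffices to prove Theorem \ref{th1} in the new units. Now $\alpha=\int_\gamma A\cdot dx$ and
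$$
u(\cdot,t)=e^{-itH}u_0,\qquad H=(-i\nabla-A)^2+V,
$$
where $H$ is the Dirichlet (Friedrichs) extension from $C_0^\infty(X)$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_s$ for the norm of the Sobolev space $W^{s,2}$.

We need two standard facts. First, in an open convex set $Q\subset X$ we have $A=\nabla\phi$ with $\phi$ real. If $V=0$ in $Q$, then
\begin{equation}\label{2.1}
H(e^{i\phi}f)=-e^{i\phi}\Delta f\quad\text{in } Q.
\end{equation}
Second, let $B$ be the ball with center $x$ and radius $\rho$ in $\R^n$, $n\le3$. If $f\in W^{1,2}(B)$ and $\Delta f\in L^2(B)$, then $f$ is continuous in $B$ and
\begin{equation}\label{2.2}
|f(x)|\le C_\rho\big(\|f\|_{L^2(B)}+\|\Delta f\|_{L^2(B)}\big).
\end{equation}
This is interior regularity followed by the Sobolev embedding [Ev, \S6.3.1 and \S5.6.3].

The factor $e^{i\psi}$ in Theorem \ref{th1}(c) makes that statement gauge invariant. It does not put the flux into the data, because $\psi$ will depend only on $A$ in the half-plane $x_2<-1$. Indeed, let $\theta$ be the polar angle about a point of $\Omega$ and let $\mu\in C_0^\infty((0,\pi))$. Adding $\mu(\theta)\nabla\theta$ to $A$ changes the flux by $\int\mu\,d\theta$ and changes nothing in that half-plane.

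\section{The proof of the magnetic AB effect}

\subsection{One wave packet}

\begin{lemma}\label{lem}
Let $n=2$ or $3$. Let $Q\subset X$ be an open convex set in which $V=0$ and $A=\nabla\phi$. Let $\xi\in\R^n$, $\tau>0$ and $b\in C_0^\infty(\R^n)$ be such that $\operatorname{supp}b+2t\xi\subset Q$ for $0\le t\le\tau$. Fix an integer $N\ge1$ and put
\begin{equation}\label{3.1}
\begin{aligned}
p(y,t)&=\sum_{j=0}^N\frac{(it)^j}{j!}\,\Delta^jb(y),\\
v(x,t)&=e^{i(\phi(x)+\xi\cdot x-|\xi|^2t)}\,p(x-2t\xi,t).
\end{aligned}
\end{equation}
Let $u$ be the solution with $u_0=e^{i(\phi+\xi\cdot x)}b$. If $Q$ contains the ball with center $x$ and radius $\rho$, then
\begin{equation}\label{3.2}
|u(x,\tau)-v(x,\tau)|\le C\,(1+|\xi|^2)\,\tau^{N+1}\|b\|_{2N+4},
\end{equation}
where $C$ depends only on $N$ and $\rho$.
\end{lemma}

\begin{proof}
Differentiation does not enlarge supports. Hence $v(\cdot,t)\in C_0^\infty(Q)$ for $0\le t\le\tau$, and $v(\cdot,0)=u_0$. When $i\partial_t+\Delta$ is applied to $p$, the sum telescopes to $\frac{(it)^N}{N!}\Delta^{N+1}b$. By (\ref{2.1}) and the chain rule,
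$$
F:=(i\partial_t-H)v=e^{i(\phi(x)+\xi\cdot x-|\xi|^2t)}\,\frac{(it)^N}{N!}\,(\Delta^{N+1}b)(x-2t\xi).
$$
So $F(\cdot,t)\in C_0^\infty(Q)$, and (\ref{2.1}) gives
$$
\|F(\cdot,t)\|+\|HF(\cdot,t)\|\le C(1+|\xi|^2)\,t^N\|b\|_{2N+4}.
$$
By Duhamel's formula,
$$
r:=u(\cdot,\tau)-v(\cdot,\tau)=i\int_0^\tau e^{-i(\tau-t)H}F(\cdot,t)\,dt .
$$
The propagator is unitary and commutes with $H$. Therefore $\|r\|+\|Hr\|$ is bounded by the right side of (\ref{3.2}). It remains to apply (\ref{2.2}) to $f=e^{-i\phi}r$, for which $\Delta f=-e^{-i\phi}Hr$ in $Q$.
\end{proof}

\subsection{One obstacle in the plane}

For $L\ge3$ and $0<\tau\le1$ put
$$
x^{(0)}=(0,L),\qquad y_\pm=(\pm6,-L),\qquad
\xi_\pm=\frac{x^{(0)}-y_\pm}{2\tau}=\frac{(\mp3,L)}{\tau}.
$$
Let $Q_\pm$ be the set of points at distance less than $1$ from the segment $[y_\pm,x^{(0)}]$ (see Fig.~1). The lines through these segments pass at distance $3L/\sqrt{9+L^2}>2$ from the origin. So the convex sets $Q_\pm$ miss the unit disk, and the triangle $y_-y_+x^{(0)}$ contains it.

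\begin{center}
\begin{tikzpicture}[scale=0.4]
\draw[line width=8mm,line cap=round,gray!25] (6,-5)--(0,5);
\draw[line width=8mm,line cap=round,gray!25] (-6,-5)--(0,5);
\draw[->] (6,-5)--(0.15,4.75);
\draw[->] (-6,-5)--(-0.15,4.75);
\draw[dashed] (-6,-5)--(6,-5);
\draw (0,0) circle (0.9); \node at (0,0) {$\Omega$};
\fill (6,-5) circle (4pt); \fill (-6,-5) circle (4pt); \fill (0,5) circle (4pt);
\node at (8,-5) {$y_+$}; \node at (-8,-5) {$y_-$}; \node at (2.4,5.5) {$x^{(0)}$};
\node at (5.4,0) {$Q_+$}; \node at (-5.4,0) {$Q_-$};
\end{tikzpicture}

Figure 1.
\end{center}

Let $\psi$ be the primitive of $A$ in the half-plane $x_2<-1$ with $\psi(0,-L)=0$. Let $\phi_\pm$ be the primitive of $A$ in $Q_\pm$ that equals $\psi$ in the disk $B_\pm=\{|x-y_\pm|<1\}$. Integrating $A$ around the triangle, we get
\begin{equation}\label{3.3}
\phi_+(x)-\phi_-(x)=\alpha\qquad\text{for } |x-x^{(0)}|<1.
\end{equation}
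If $A=O(1/|x|)$, then integration along a segment of length at most $7$ gives
\begin{equation}\label{3.4}
\psi=O(1/L)\qquad\text{in } B_\pm .
\end{equation}

Take amplitudes $a_\pm\in C_0^\infty(\{|z|<1\})$ and the initial data
\begin{equation}\label{3.5}
u_0(x)=\frac1{\sqrt2}\Big(e^{i\xi_+\cdot x}a_+(x-y_+)-e^{i\xi_-\cdot x}a_-(x-y_-)\Big).
\end{equation}
Apply Lemma \ref{lem} to each term, with $\rho=\frac12$ and $b_\pm=e^{-i\psi}a_\pm(\cdot-y_\pm)$. Denote the corresponding sums (\ref{3.1}) by $p_\pm$. For $x=x^{(0)}+z$ we have
$$
x-2\tau\xi_\pm=y_\pm+z,\qquad \xi_\pm\cdot x=\frac{Lx_2\mp3z_1}{\tau},\qquad |\xi_+|=|\xi_-|.
$$
Removing the common phase and using (\ref{3.3}), we obtain for $|z|\le\frac12$
\begin{equation}\label{3.6}
\sqrt2\,|u(x^{(0)}+z,\tau)|=|e^{i\alpha}q_+(z)-q_-(z)|+O(E),
\end{equation}
where
$$
q_\pm(z)=e^{\mp3iz_1/\tau}p_\pm(y_\pm+z,\tau),\qquad
E=L^2\tau^{N-1}\max_\pm\|b_\pm\|_{2N+4}.
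$$
Fix a real $\chi\in C_0^\infty(\{|z|<1\})$ with $\chi=1$ for $|z|\le\frac12$.

\begin{proof}[Proof of Theorem \ref{th1}(a)]
Take $a_\pm=\chi$ and $N=2$. Then $b_\pm$ do not depend on $\tau$. Hence $E\le C_L\tau$ and $|p_\pm(\cdot,\tau)-b_\pm|\le C_L\tau$, where $C_L$ depends on $L$ and $A$ but not on $\tau$. By (\ref{3.4}), $b_\pm(y_\pm+z)=1+O(1/L)$ for $|z|\le\frac12$. Choose $L=1/\e$, and then any $\tau<\min(1,T)$ with $C_L\tau\le\e$. Now (\ref{3.6}) becomes
\begin{equation}\label{3.7}
|u(x^{(0)}+z,\tau)|^2=2\sin^2\Big(\frac\alpha2-\frac{3z_1}{\tau}\Big)+O(\e),\qquad |z|\le\tfrac12 .
\end{equation}
This gives (\ref{1.4}) with $\e_0=\e\tau$.
\end{proof}

To enlarge the radius we flatten the fringes (\ref{3.7}) by a linear factor.

\begin{proof}[Proof of Theorem \ref{th1}(b), (c)]
Take
$$
L=1/\e,\qquad \tau=\sqrt\e,\qquad N=8,\qquad a_\pm(z)=(1\pm3iz_1/\tau)\chi(z).
$$
In case (c) the data (\ref{3.5}) are multiplied by $e^{i\psi}$, which cancels the factor $e^{-i\psi}$ in $b_\pm$. So (\ref{3.6}) holds with $b_\pm=(1+\eta)\,a_\pm(\cdot-y_\pm)$, where $\eta=e^{-i\psi}-1$ in case (b) and $\eta=0$ in case (c). In both cases $\eta$ and each of its derivatives are $O(\e)$ in $B_\pm$. Hence $\|b_\pm\|_{20}=O(1/\tau)$ and $E=O(\tau^{-4}\tau^{7}\tau^{-1})=O(\e)$.

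Let $|z|<\e$. There $a_\pm$ is bounded and affine, so at the point $y_\pm+z$
$$
b_\pm=1\pm3iz_1/\tau+O(\e),\qquad \Delta^jb_\pm=O(\e/\tau)\quad(1\le j\le8).
$$
Therefore
$$
q_\pm(z)=e^{\mp3iz_1/\tau}(1\pm3iz_1/\tau)+O(\e)=1+O(z_1^2/\tau^2)+O(\e)=1+O(\e).
$$
Since $|e^{i\alpha}-1|^2=4\sin^2\frac\alpha2$, formula (\ref{3.6}) gives (\ref{1.4}) with $\e_0=\e$.
\end{proof}

Finally, as $\e\to0$ the density at $x^{(0)}$ tends to $1-\cos\alpha$. This determines $\alpha$ modulo $2\pi$ up to a sign and completes the proof of Theorem \ref{th1}.

\medskip
{\bf Remark 3.1.} At $z=(\pi\tau/12,0)$ the right side of (\ref{3.7}) is $1-\sin\alpha+O(\e)$. So the position of the fringes determines the sign as well.

\medskip
{\bf Remark 3.2.} It is enough for $V$ to be smooth near $\overline Q$, rather than zero in $Q$. Put $K(t)=\Delta-V(y+2t\xi)$ and replace $p$ by $p_0+\dots+p_N$, where
$$
p_0=b,\qquad p_{j+1}(t)=i\int_0^tK(s)p_j(s)\,ds .
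$$
The supports still do not grow, and $(i\partial_t+K)p=Kp_N$. For bounded $Q$ we have $\|p_j(t)\|_s\le Ct^j\|b\|_{s+2j}$, uniformly in $\xi$. So (\ref{3.2}) follows as before, with $C$ depending also on $V$. In particular, part (a) holds for every bounded smooth $V$, whatever its support.

\subsection{Three dimensions}

Let $X$ be the exterior of obstacles in $\R^3$, with $\operatorname{curl}A=0$ in $X$ and $V$ bounded and smooth. Let $\Gamma\subset X$ be the boundary of a triangle with consecutive vertices $y_-,y_+,x^{(0)}$, where $|x^{(0)}-y_-|=|x^{(0)}-y_+|$. Let $\sigma$ be its side from $y_-$ to $y_+$. With $\xi_\pm=(x^{(0)}-y_\pm)/2\tau$ and $\rho$ less than the distance from $\Gamma$ to the obstacles, take
$$
u_0(x)=\frac1{\sqrt2}\sum_\pm\pm\, e^{i\xi_\pm\cdot(x-x^{(0)})}\chi\Big(\frac{x-y_\pm}{\rho}\Big).
$$
Use Lemma \ref{lem} and Remark 3.2 with $N=2$ in the $\rho$-neighborhoods of the two equal sides. At $(x^{(0)},\tau)$ the two packets equal
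$$
e^{-i|\xi_\pm|^2\tau}\exp\Big(i\int_{y_\pm}^{x^{(0)}}A\cdot dx\Big)+O(\tau).
$$
Hence
$$
|u(x^{(0)},\tau)|^2=2\sin^2\frac12\Big(\int_\Gamma A\cdot dx-\int_\sigma A\cdot dx\Big)+O(\tau),
$$
and by continuity the same holds near $x^{(0)}$. For a toroidal magnet, let one of the equal sides pass through the hole and the other outside. Then $\int_\Gamma A\cdot dx$ is the flux in the magnet. If $A\to0$ at infinity, the integral over $\sigma$ is small when $\sigma$ is far away and of bounded length.

\section{The proof of the electric AB effect}

In our units the equation is $i\partial_tu+\Delta u-Vu=0$, and $\alpha:=\int(V_+-V_-)\,dt\notin2\pi\Z$. The wall lies on the line $x_2=0$. For $t_1\le t\le t_2$ the solution evolves by the Dirichlet groups of the two half-disks, multiplied by $\exp(-i\int_0^tV_\pm)$. Before and after that it evolves by the Dirichlet group of the disk. All these operators are unitary.

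\begin{proof}[Proof of Theorem \ref{th2}]
Let $R$ be large, let $k=R/(T-t_2)$, and take the disk $|x|<2kT+2R$. Put
$$
w(x,t)=\sum_\pm\exp\Big(\mp ikx_2-ik^2t-i\int_0^tV_\pm\Big)\,
\chi\Big(\frac{x_1}{R},\frac{x_2\mp2k(T-t)}{R}\Big)
$$
and $u_0=w(\cdot,0)$. These data do not depend on $V_\pm$. The packets stay inside the disk, and for $t\le t_2$ they lie in $\pm x_2>R$. So they never touch the wall, and $F=(i\partial_t+\Delta-V)w$ is obtained from $w$ by replacing $\chi$ with $R^{-2}\Delta\chi$. Duhamel's formula on the three time intervals gives
\begin{equation}\label{4.1}
\|u(\cdot,T)-w(\cdot,T)\|\le\int_0^T\|F(\cdot,t)\|\,dt=O(1/R).
\end{equation}
The same argument applies to $v$, with $V_\pm=0$. Thus, up to $O(1/R)$ in $L^2$,
$$
|u(x,T)|=2\big|\chi(x/R)\cos(kx_2+\alpha/2)\big|,\qquad
|v(x,T)|=2\big|\chi(x/R)\cos kx_2\big|.
$$
The periodic functions $|\cos(s+\alpha/2)|$ and $|\cos s|$ are different. Hence the $L^2$ distance between the two right sides is at least $c_0R$ for large $R$, with $c_0>0$, and $|u(\cdot,T)|\ne|v(\cdot,T)|$.

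The set of data for which the densities differ is open in $L^2$ by continuity. For any $f\in L^2$, the difference of the densities for the data $f+su_0$ is a quadratic polynomial in $s\in\R$ with nonzero leading coefficient. It vanishes for at most two values of $s$, so the set is dense.
\end{proof}

{\bf Remark 4.1.} The construction also applies to a wall that closes and opens gradually, as in [E1], if it stays in $|x_2|\le1$ and is gone by a time $t_3<T$. One replaces $t_2$ by $t_3$ in the definition of $k$. The densities then differ for any solutions that obey the energy inequality in (\ref{4.1}). We do not prove solvability in such moving domains.

\begin{thebibliography}{BW2}
\bibitem[AB]{AB} Y. Aharonov and D. Bohm, Significance of electromagnetic potentials in the quantum theory, Phys. Rev. 115 (1959), 485--491.
\bibitem[BC]{BC} M. Bellassoued and M. Choulli, Stability estimate for an inverse problem for the magnetic Schr\"odinger equation from the Dirichlet-to-Neumann map, J. Funct. Anal. 258 (2010), 161--195.
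\bibitem[BW1]{BW1} M. Ballesteros and R. Weder, The Aharonov-Bohm effect and Tonomura et al. experiments: rigorous results, J. Math. Phys. 50 (2009), 122108.
\bibitem[BW2]{BW2} M. Ballesteros and R. Weder, Aharonov-Bohm effect and high-velocity estimates of solutions to the Schr\"odinger equation, Comm. Math. Phys. 303 (2011), 175--211.
\bibitem[E1]{E1} G. Eskin, A simple proof of magnetic and electric Aharonov-Bohm effects, arXiv:1407.5229. An earlier version is arXiv:1007.3979.
\bibitem[E2]{E2} G. Eskin, Aharonov-Bohm effect revisited, arXiv:1504.04784.
\bibitem[E3]{E3} G. Eskin, Inverse problems for the Schr\"odinger equations with time-dependent electromagnetic potentials and the Aharonov-Bohm effect, arXiv:math/0611342.
\bibitem[Ev]{Ev} L. C. Evans, Partial Differential Equations, 2nd ed., Amer. Math. Soc., 2010.
\bibitem[K]{K} Y. Kannai, Off diagonal short time asymptotics for fundamental solutions of diffusion equations, Comm. Partial Differential Equations 2 (1977), 781--830.
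\bibitem[N]{N} F. Nicoleau, An inverse scattering problem with the Aharonov-Bohm effect, J. Math. Phys. 41 (2000), 5223--5237.
\bibitem[R]{R} S. N. M. Ruijsenaars, The Aharonov-Bohm effect and scattering theory, Ann. Physics 146 (1983), 1--34.
\bibitem[W1]{W1} R. Weder, The Aharonov-Bohm effect and time-dependent inverse scattering theory, Inverse Problems 18 (2002), 1041--1056.
\bibitem[W2]{W2} R. Weder, The electric Aharonov-Bohm effect, arXiv:1006.1385.
\end{thebibliography}

\end{document}
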